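# Exact feedback control of KPZ surface roughness and its minimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study feedback control of the one-dimensional Kardar–Parisi–Zhang (KPZ) equation on a ring of length $L$, at arbitrary non-linear coupling $g$. We prove that the mean-square width can be made to saturate exactly at any prescribed value $W_d^2$. For targets well below the natural width, the least mean-square control force that achieves this is of order $W_d^{-6}+|g|W_d^{-5}$, uniformly in $g$ and $L$. At strong coupling, protocols that act on $O(L/W_d^2)$ long-wavelength Fourier modes necessarily pay the larger price $g^2W_d^{-4}$. A threshold protocol on these modes attains that order and also meets the target exactly.

## I. Introduction

A growing interface roughens on ever larger scales, and a controller that is to keep it smooth must work against fluctuations that are strongly coupled across these scales. Two questions arise for any such process. Can a prescribed roughness be reached exactly, and how much forcing does this take? The KPZ equation [1] is the natural place to ask them.

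Roughness control has been developed for the stochastic Kuramoto–Sivashinsky equation [2] and, with delayed feedback, for the KPZ equation [3]. Priyanka, Täuber and Pleimling [4] linearize $2n_c$ Fourier modes of the KPZ equation by feedback and calibrate the gain by treating the other modes as linear. Their simulations saturate near the target, with systematic deviations. Their later linear protocol [5] retains the non-linearity and corrects the calibration at order $g^2$. At strong coupling that calculation no longer predicts the width, and targets above the natural width are not reached. Neither work determines the least control effort.

In this paper we answer both questions for the continuum equation. Every target $W_d>0$ is reached exactly. For $W_d^2\ll L$ we obtain matching upper and lower bounds on the power, by which we mean the mean-square control force:

| Regime | Actuators | Least power |
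|---|---|---|
| $\lvert g\rvert W_d\lesssim1$ | unrestricted | $W_d^{-6}$ |
| $\lvert g\rvert W_d\gg1$ | unrestricted | $\lvert g\rvert W_d^{-5}$ |
| $\lvert g\rvert W_d\gg1$ | $O(L/W_d^2)$ lowest Fourier modes | $g^2W_d^{-4}$ |

The exponent 5 has a simple interpretation. Roughness $W_d$ develops in space-time cells of size $W_d^2\times W_d^3$. An optimal controller spends one unit of entropy per cell, whereas one that displaces whole cells must apply a force of order $W_d^{-2}$ everywhere.

The exponent 6 is familiar from small-ball estimates for the stochastic heat equation [6], and the same count of cells is consistent with the $5/2$ tail in the large deviations of the growth velocity [7]. We know of no earlier derivation of the two strong-coupling laws. Our proofs use the classical link between optimal control and Doob transforms [8], fractional moments of directed polymers [9], and comparison with stationary solutions [10, 11].

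Section II derives estimates for the uncontrolled equation. Section III states the three theorems and constructs the exact control. Section IV proves the bounds on the power, and Section V concludes.

## II. Path representation and coarse-grained estimates for the KPZ equation

On a ring of length $L$ we consider

$$\partial_th=\partial_x^2h+\tfrac g2(\partial_xh)^2+\eta+u,\qquad W^2(t)=\frac1L\int_0^L\big(h-\bar h\big)^2dx. \tag{1}$$

Here $g\neq0$, $\eta$ is unit space-time white noise, $u$ is the control, and $\bar h$ is the spatial mean.

In all proofs we measure height, length and time in units of $2/g$, $8/g^2$ and $32/g^4$. The target becomes $w=|g|W_d/2$, the ratio $W_d^2/L$ doubles, and $u^2$ is measured in units of $g^6/256$. We interpret Eq. (1) in the Cole–Hopf sense: $h=\ln Z$, where $Z$ solves the Itô equation

$$\partial_tZ=\tfrac12\partial_x^2Z+(\eta+u+\tfrac1{24})Z. \tag{2}$$

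The constant $1/24$ removes the growth velocity on the line and does not affect $W$. In this section $u=0$. The letters $c,C$ denote positive constants independent of $L$ and of the scale $\ell$ introduced below.

We represent the ring by periodic noise on the line. Let $p_t$ be the heat kernel. For measures $\nu,\rho$ on starting and end points, define

$$G[F]=e^{t/24}\iint\nu(dy)\rho(dx)\,p_t(x-y)\,\mathbf E_{y\to x}\Big[F(\omega):\!e^{\int_0^t\eta(\omega_s,s)ds}\!:\Big],$$

where $\omega$ is a Brownian bridge. This is a limit of the same expression with smoothed noise, and it defines a positive random measure on paths [12]. The weight of a set of paths depends only on the noise in the region they visit. We write $G=G[1]$. For point masses, $G$ is the propagator $G_t(y,x)$ of Eq. (2).

We use the following known results.

**(K1)** Two-sided Brownian motion with any drift is stationary for the height increments on the line, as is the Brownian bridge on the ring [13]. For driftless Brownian initial data on the line, $\operatorname{Var}h(0,t)\le Ct^{2/3}$ for large $t$ [10].

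**(K2)** On the line, the process $\mathcal A_t(x)=t^{-1/3}\ln[G_t(0,t^{2/3}x)/p_t(t^{2/3}x)]$ is stationary in $x$. As $t\to\infty$, $\mathcal A_t(0)$ converges to a scaled Tracy–Widom law, which has full support [14]. For $t\ge1$,
$$\mathbb P\Big(\sup_{[0,1]}|\mathcal A_t|>s\Big)\le Ce^{-cs^{3/2}}$$
by Theorem 1.3 and the one-point tail bounds of Ref. [15]. By time reversal the same holds as a function of the starting point.

**(K3)** On the line, $G_t(y,x)G_t(y',x')\ge G_t(y,x')G_t(y',x)$ for $y\le y'$ and $x\le x'$ [16].

**(K4)** The propagator of a ring is continuous and strictly positive. At $t=1$ its maximum and its inverse minimum have finite moments of all orders [17].

**(K5)** If $Y$ is a positive multiple of the logarithm of a path weight and $\mathbb P(|Y|<a_0)\ge4/5$, then $\mathbb P(Y<-a)\le e^{-ca^2/a_0^2}$ for $a\ge a_0$.

The last statement follows from Ehrhard's inequality as in Ref. [18]. For smoothed noise, $Y$ is a convex function of a Gaussian field, so $\Phi^{-1}(\mathbb P(Y\le s))$ is concave in $s$, where $\Phi$ is the normal distribution function. One extrapolates from $s=\pm a_0$ and then removes the smoothing.

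Now fix a large length $\ell$ and set

$$\tau=\ell^{3/2},\qquad\kappa=\ell^{-1/2},\qquad I_j=[j\ell,(j+1)\ell),\qquad L=N\ell,$$

with $N$ a large integer. We call the $I_j$ cells. The quantity $Z^\kappa=e^{h/\sqrt\ell}$ measures heights on the KPZ scale, and we repeatedly use $(a+b)^\kappa\le a^\kappa+b^\kappa$.

Let $\omega^\circ$ be the difference between a path and the chord joining its ends, and call $\sup|\omega^\circ|/\ell$ the *deviation* of the path. We write $G^{<r}$ and $G^{\ge r}$ for the weights of the paths with deviation $<r$ and $\ge r$.

**Lemma 1.** *Let $\nu$ be any probability measure on $I_j$. Let $\rho$ be either a unit point mass in $I_i$, with $\tau\le t\le2\tau$, or Lebesgue measure on $I_i$, with $t=\tau$. The following hold uniformly in these choices.*

*(a) On the line and on the ring, $\mathbb E(G^{\ge r})^\kappa\le Ce^{-cr^2-c(i-j)^2}$ for all $r\ge0$.*

*(b) Fix $\Delta$ and let $|i-j|\le\Delta$. On the line, $\mathbb P(G^{<R}<G/2)\to0$ as $R\to\infty$, uniformly in $\ell$. For some $R=R(\Delta)$ we have $\mathbb E(G^{<R})^{-\kappa}\le C(\Delta)$.*

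*(c) Let $i=j$ and let $\rho$ be Lebesgue measure. For every $A$ there are $p>0$ and $R$ such that, on the line, $\mathbb P\big((G^{<R})^\kappa\ge e^A\big)\ge p$ for all large $\ell$.*

The paths in $G^{<R}$ lie in a slanted strip of width $(2R+1)\ell$. Hence $G^{<R}$ has the same law on the ring and on the line once $N\ge2R+1$. We always take $R$ to be an integer.

*Proof.* (a) For $0\le s<s'\le t$, let $\phi(0)=0$ and $\dot\phi=\theta[1_{[s,s']}-(s'-s)/t]$. Then $\phi(t)=0$ and $\int\dot\phi\,d\omega=\theta(\omega^\circ_{s'}-\omega^\circ_s)$. The noise, periodic or not, is invariant in law under the time-dependent translation by $\phi$. By the Cameron–Martin formula, $G[e^{\int\dot\phi\,d\omega}]$ therefore has the law of $e^{\frac12\int\dot\phi^2}G$. Taking $\theta=\pm a/(s'-s)$ gives

$$\mathbb E\,G\big[|\omega^\circ_{s'}-\omega^\circ_s|\ge a\big]^\kappa\le2e^{-\kappa a^2/[2(s'-s)]}\,\mathbb EG^\kappa .$$

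Since $\sum_{k\ge1}2^{-k/4}<6$, a deviation of at least $r$ forces an increment of $\omega^\circ$ of size at least $r\ell2^{-k/4}/6$ on some dyadic interval of length $2^{-k}t$. Using $\kappa\ell^2=\tau$, we find for $r\ge1$

$$\mathbb E(G^{\ge r})^\kappa\le\sum_{k\ge1}2^{k+1}e^{-r^22^{k/2}/144}\,\mathbb EG^\kappa\le Ce^{-cr^2}\mathbb EG^\kappa. \tag{3}$$

It remains to show $\mathbb EG^\kappa\le Ce^{-c(i-j)^2}$. On the line with $\rho=\delta_x$, this follows from $G\le\sup_{y\in I_j}G_t(y,x)$ and (K2).

For Lebesgue $\rho$, continue the paths to a point $x\in I_i$ at time $2\tau$. Their weight is at least $G$ times an independent copy of $\inf_{z\in I_i}G_\tau(z,x)$. The $\kappa$th moment of this infimum is at least $c$ by (K2), so the previous case applies.

On the ring, $\mathbb EG^\kappa$ is finite by Jensen's inequality. For a fixed large $R$, Eq. (3) gives $\mathbb EG^\kappa\le2\mathbb E(G^{<R})^\kappa$, and the right side may be evaluated on the line.

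(b) Jensen's inequality in $(y,x)$ and (K2) bound the mean negative part of $\kappa\ln G$ by $C(\Delta)$. Moreover,

$$\mathbb P(G^{\ge R}>G/2)\le\mathbb P(G^\kappa<e^{-a})+2e^a\,\mathbb E(G^{\ge R})^\kappa.$$

Taking $a$ and then $R$ large proves the first claim. Together with (a), it shows that $Y=\kappa\ln G^{<R}$ satisfies the hypothesis of (K5) for suitable $R$ and $a_0$. This gives the negative moment.

(c) By (K2) there is $p>0$ with $\mathbb P(G_\tau(y,x)^\kappa\ge e^A)\ge4p$ for all $y,x\in I_j$ and large $\ell$. With probability at least $2p$, the pairs with this property then carry a fraction at least $2p$ of $\nu\otimes\rho$. On that event $G\ge2p\ell e^{A/\kappa}\ge2e^{A/\kappa}$. Finally, choose $R$ with $\mathbb P(G^{<R}<G/2)\le p$. ∎

The next lemma says that roughness develops however the initial mass is arranged.

**Lemma 2.** *Let $K$ and $\ell$ be large and $d=(4K)^{-2}$. On the line, any non-zero finite initial measure supported in $[-K\ell,K\ell]$ gives*

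$$\mathbb P\Big(h(0,\tau)-h(-d\ell,\tau)\ge\sqrt{d\ell}-\ln2\Big)\ge\tfrac1{50}.$$

*Proof.* Let $B$ be an independent two-sided Brownian motion and $\theta=4K\kappa$. Let $Z^\theta$ and $Z^0$ be the solutions at time $\tau$ that start from $e^{B(y)-\theta y}$ and $e^{B(y)}$, with the same noise. Split $Z^\theta=Z^\theta_-+Z^\theta_+$ according to whether $y<-K\ell$ or not. Then $Z_+^\theta(0)\le e^{\theta K\ell}Z^0(0)$.

By Galilean invariance, $\ln Z^\theta(0)$ has the law of $\theta^2\tau/2+\ln Z^0(-\theta\tau)$. By (K1), the variable $\ln Z^\theta(0)-\ln Z^0(0)-\theta K\ell$ thus has mean $4K^2\sqrt\ell$ and variance at most $CK\ell$. Hence $Z^\theta_-(0)\ge Z^\theta(0)/2$ except with probability $C/K^3$. In that case (K3) gives

$$\frac{Z(0,\tau)}{Z(-d\ell,\tau)}\ge\frac{Z_-^\theta(0)}{Z_-^\theta(-d\ell)}\ge\frac{Z^\theta(0)}{2Z^\theta(-d\ell)}.$$

By (K1), $\ln[Z^\theta(0)/Z^\theta(-d\ell)]$ is normal with mean $-\sqrt{d\ell}$ and variance $d\ell$. It exceeds $\sqrt{d\ell}$ with probability $\Phi(-2)>0.022$. ∎

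## III. Feedback-controlled KPZ equation

### A. Setting and main results

The surface starts flat. A control is a predictable field $u$, possibly randomized, with $\mathbb E\int_0^T\!\int u^2<\infty$ for all $T$. Its power and the width it achieves are

$$J=\limsup_{T\to\infty}\frac1{LT}\,\mathbb E\int_0^T\!\!\int_0^Lu^2\,dx\,dt,\qquad\overline{W^2}=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb EW^2(t)\,dt.$$

The theorems are stated in the units of Eq. (1), and $c,C$ in them are absolute constants.

**Theorem 1.** *For every $L$, $g\ne0$ and $W_d>0$, there is a feedback of finite power under which $h-\bar h$ is a time-homogeneous Markov process and $\mathbb EW^2(t)\to W_d^2$ exponentially fast. If $W_d^2$ is below the natural value $L/24$, its power $J_*$ is the least among all controls with $\overline{W^2}\le W_d^2$.*

**Theorem 2.** *If $W_d^2\le cL$, then*

$$c\big(W_d^{-6}+|g|W_d^{-5}\big)\le J_*\le C\big(W_d^{-6}+|g|W_d^{-5}\big).$$

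**Theorem 3.** *Let $W_d^2\le cL$ and $|g|W_d\ge C$. Every control of the form $u=\sum_{0<|m|\le n_c}u_m(t)e^{2\pi imx/L}$ with $\overline{W^2}\le W_d^2$ has*

$$J\ge\frac{c\,g^2W_d^{-4}}{1+n_cW_d^2/L}.$$

*Conversely, a control of this form with $n_c\le CL/W_d^2$ achieves $\mathbb EW^2(t)\to W_d^2$ and $J\le Cg^2W_d^{-4}$.*

We use two descriptions of a control. The first applies when $u$ involves finitely many modes: the control multiplies the weight of each path by $\exp\int u(\omega_s,s)ds$. For inputs that are piecewise constant in time this is the Feynman–Kac formula, and the general case follows by approximation.

The second description applies to every control. The controlled surface is the uncontrolled solution evaluated on the total forcing $\eta+u$. The law $Q$ of this forcing on $[0,T]$ has relative entropy

$$H(Q|\mathbb P)\le\tfrac12\,\mathbb E\int_0^T\!\!\int u^2 \tag{4}$$

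with respect to white noise. Conversely, every law of finite entropy on bounded time intervals is produced by a control that depends only on the past forcing and gives equality in (4). This is Föllmer's theorem [19].

### B. Steering by interpolation

Let $Z,Z'$ be uncontrolled solutions with the same noise, and let $\theta$ increase linearly from 0 to 1 during a time $\epsilon$. Since Eq. (2) is linear, $\tilde Z=(1-\theta)Z+\theta Z'$ solves it with

$$u=(Z'-Z)/(\epsilon\tilde Z). \tag{5}$$

Let $P_t$ be the uncontrolled transition kernel on continuous zero-mean profiles. If $\|h-h'\|_\infty\le a$, the ratio of the corresponding solutions stays in $[e^{-a},e^a]$. Equations (4) and (5) with $\epsilon=t$ then give

$$H\big(P_t(h',\cdot)\,\big|\,P_t(h,\cdot)\big)\le L(e^a-1)^2/(2t). \tag{6}$$

Thus $P_t(h,\cdot)$ is continuous in $h$ in total variation, a form of the known strong Feller property [20]. It is also equivalent to the stationary bridge law $\mu$, for which $\mu(W^2)=L/12$ in our units.

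Interpolation also gives a simple *restart protocol*. Fix a continuous profile $\varphi$. Let $Z^{(k)}$ start from $e^\varphi$ at time $k\epsilon$, and let $Z^{(-1)}$ start flat at time 0. During $[k\epsilon,(k+1)\epsilon]$, interpolate from $Z^{(k-1)}$ to $Z^{(k)}$.

Take first $\varphi=0$ and $\sqrt\epsilon\le c\min(1,L)$. The heat kernel of the ring satisfies $\int_0^{2\epsilon}\|p_s\|_2^2ds\le C\sqrt\epsilon$. Burkholder's inequality therefore gives $\mathbb E|Z^{(k)}-1|^4\le C\epsilon$ while $Z^{(k)}$ is in use, and (K5) gives $\mathbb E(Z^{(k)})^{-4}\le C$. Using $|\ln z|\le|z-1|\max(1,1/z)$ and Eq. (5), we obtain

$$\mathbb EW^2(t)\le C\epsilon^{1/2},\qquad J\le C\epsilon^{-3/2}. \tag{7}$$

For general $\varphi$, comparison with the flat solution shows that the power is finite. As $\epsilon\to0$ the profile tends to $\varphi$ in $L^2$ in probability, uniformly in $t\ge\epsilon$.

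### C. Exact saturation: proof of Theorem 1

Let $V$ be one of $W^2$, $\min(W^2,M)$ or $(M-W^2)_+$, with $M>0$. For $\beta\ge0$ set

$$T_tF(h)=\mathbb E_h\Big[e^{-\beta\int_0^tV(h_s)ds}F(h_t)\Big].$$

The solution $Z$ is a positive mixture of propagators. Hence the oscillation and the modulus of continuity of $h_t$ are bounded by those of the logarithm of the propagator, whatever the initial profile. By (K4), the laws $P_t(h,\cdot)$ form a tight family for each $t>0$, and $P_1W^2$ is bounded.

For $\|F\|_\infty\le1$ we have $|T_tF-P_sT_{t-s}F|(h)\le\beta\,\mathbb E_h\int_0^sV$. This tends to zero with $s$, uniformly on bounded sets of profiles. By Eq. (6), the functions $T_tF$ are therefore equicontinuous. The Arzelà–Ascoli theorem and tightness show that $T_1=T_{1/2}T_{1/2}$ is compact on $L^\infty(\mu)$. Its kernel with respect to $\mu$ is strictly positive.

By Jentzsch's theorem [21], such an operator has a simple, strictly dominant eigenvalue $e^{-\Lambda(\beta)}$ with a positive eigenfunction $\psi$, which is bounded and continuous here. Consequently $T_t\psi=e^{-\Lambda t}\psi$, and $e^{\Lambda t}T_t$ converges exponentially fast to the rank-one spectral projection. Since $\mu$ has full support, these statements hold at every profile.

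The operator $T_1$ is analytic in $\beta>0$, and also at $\beta=0$ when $V$ is bounded. The eigenvalue and the projection inherit this property [21].

Let $u_\beta$ be the control that produces the law with density

$$e^{\Lambda t-\beta\int_0^tV}\,\psi(h_t)/\psi(h_0) \tag{8}$$

on $[0,t]$. The controlled profile is Markov, and formally $u_\beta=\delta\ln\psi/\delta h$. Under this control,
$$\mathbb EW^2(t)=e^{\Lambda t}T_{t-1}[T_1(\psi W^2)](h_0)/\psi(h_0).$$
Since $T_1(\psi W^2)$ is bounded, this converges exponentially fast to a limit $\langle W^2\rangle_\beta$. Define $\langle V\rangle_\beta$ in the same way. For bounded $V$, both limits are continuous in $\beta\ge0$.

The entropy inequality gives $H(Q|\mathbb P)+\beta\,\mathbb E_Q\int_0^tV\ge-\ln T_t1(h_0)$. With Eq. (4), it shows that every control satisfies

$$\tfrac L2J+\beta\overline V\ge\Lambda(\beta)\qquad\text{for all }\beta\ge0, \tag{9}$$

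where $\overline V$ is defined like $\overline{W^2}$. Since $\psi$ is bounded above, the mean logarithm of (8) shows that $u_\beta$ gives equality at its own value of $\beta$. Hence $\Lambda$ is concave, and the left side of (9) for $u_\beta$ is its tangent at $\beta$. In particular $\Lambda'(\beta)=\langle V\rangle_\beta$.

The restart protocol, with $\varphi$ chosen so that $V(\varphi)=0$, makes $\overline V$ arbitrarily small at finite power. Equation (9) therefore implies $\Lambda'(\infty)=0$.

*Targets $w^2<L/12$.* Take $V=W^2$. Its function $\Lambda$ dominates the one for $\min(W^2,M)$, and $\Lambda\le\beta L/12$ by Jensen's inequality. Letting $M\to\infty$ gives $\Lambda'(0+)=L/12$. So $\Lambda'(\beta)=w^2$ for some $\beta>0$. By Eq. (9), no control with $\overline{W^2}\le w^2$ has less power than $u_\beta$.

*Targets $w^2\ge L/12$.* Take $V=(2w^2-W^2)_+$. Then $\langle W^2\rangle_\beta$ starts at $L/12$, is continuous, and is at least $2w^2-\Lambda'(\beta)$. It therefore takes the value $w^2$. ∎

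## IV. Results for the control power

### A. Two threshold protocols

Divide time into periods of length $\tau$. Group the cells into $M=N/D$ blocks of $D=2R+1$ cells each. The controller keeps a reference level $\sigma$ that starts at zero and rises by $v$ per period. At the start of each period it measures

$$X_j=e^{-\sigma}\Big(\int_{I_j}Z\,dx\Big)^\kappa.$$

A block is *low* if $X_j\le1$ for every cell within $D_1$ cells of it, including its own. Let $\nu_j$ be the normalized restriction of $Z$ to $I_j$. Let $G_{ji}$ be the weight of the paths from $\nu_j$ to Lebesgue measure on $I_i$ during the period. The constants $v,A,p,R,D_1$ are fixed below.

**Protocol E.** In each low block, with central cell $i$, condition the forcing on the event $(G_{ii}^{<R})^\kappa\ge e^A$. These events involve disjoint regions and have probability at least $p$ by Lemma 1(c). The entropy per period is thus at most $M\ln(1/p)$. By Föllmer's theorem, the conditioning is realized by a causal control with

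$$J\le C\ell^{-5/2}. \tag{10}$$

**Protocol F.** Let $x_B$ be the center of block $B$. Apply throughout the period

$$u(x)=\frac{3A}\ell\sum_{B\ \mathrm{low}}F(x-x_B),\qquad F(x)=\left[\frac{\sin(\pi Mx/L)}{M\sin(\pi x/L)}\right]^2.$$

The Fejér kernel $F$ has degree $M-1$, and its $M$ translates sum to one. It exceeds $1/3$ on its own block and is at most $(D\ell/2x)^2$ for $|x|\le L/2$. The constant mode of $u$ only shifts the surface and can be absorbed into $\sigma$. Hence

$$n_c<N,\qquad J\le9A^2\ell^{-2}. \tag{11}$$

To measure the distance from the reference level, put
$$\Psi=\sum_{j=1}^NX_j+\sum_{i\ \mathrm{central}}X_i^{-1}.$$

**Proposition 1.** *The constants can be chosen so that the following holds for both protocols when $\ell$ and $N$ are large. Given the state at the start of a period, the value $\Psi'$ at its end and the width at any time $t$ of the next period satisfy*

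$$\mathbb E\Psi'\le\tfrac12\Psi+CN,\qquad\mathbb EW^2(t)\le C\ell\,\Psi/N. \tag{12}$$

*Proof.* We first compare controlled and uncontrolled expectations. Consider a non-negative functional of the forcing within $s$ cells of a given cell, over one or two periods. Protocol E raises its mean by a factor of at most $p^{-2(2s+1)}$, as one sees by integrating out the later period first. Protocol F multiplies the $\kappa$th power of any weight by a factor between 1 and $e^{3A}$ per period.

*High cells.* Let $G_{ji}^{[r]}$ be the part of $G_{ji}$ with deviation in $[r,r+1)$, and put $\Sigma_j=\sum_{i\in\mathbb Z}\sum_{r\ge0}(G^{[r]}_{ji})^\kappa$. Subadditivity and periodicity give

$$\sum_{i=1}^NX_i'\le e^{-v}\sum_{j=1}^NX_j\Sigma_j.$$

Without control, $\mathbb E\Sigma_j\le C_0$ by Lemma 1(a). Let $C_1\ge1$ be the constant of Lemma 1(b) for $\Delta=0$. Set
$$e^v=2(2C_0+1),\qquad e^A=2C_1e^v.$$
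Take $p$ and $R$ from Lemma 1(c), enlarging $R$ if necessary so that it also serves in (b) with $\Delta=0$.

The term $(i,r)$ of $\Sigma_j$ involves only cells within $s=|i-j|+r+1$ of $j$. Its Gaussian bound from Lemma 1(a) outweighs the comparison factors, so $\mathbb E\Sigma_j\le C$ under either protocol. For large $D_1$, the terms with $s>D_1/2$ contribute at most 1.

If $X_j>1$, no low block lies within $D_1$ cells of $j$. The terms with $s\le D_1/2$ are then unaffected by protocol E. Protocol F multiplies them by at most $e^{CAD/D_1}$, which is below 2 for large $D_1$. Thus $\mathbb E\Sigma_j\le2C_0+1$ whenever $X_j>1$, and

$$\mathbb E\sum_iX'_i\le\tfrac12\sum_jX_j+CN.$$

*Low cells.* Let $i$ be the center of a low block. Under protocol E, $X_i'\ge e^{A-v}X_i$. Under protocol F, the paths of $G_{ii}^{<R}$ stay in the block, and each gains a factor of at least $e^{A/\kappa}$. In both cases
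$$\mathbb E(X_i')^{-1}\le C_1e^{v-A}X_i^{-1}=\tfrac12X_i^{-1}.$$

If the block is not low, some $j$ with $|i-j|\le D+D_1$ has $X_j>1$. Lemma 1(b) with $\Delta=D+D_1$, and the comparison above, then give $\mathbb E(X'_i)^{-1}\le C$. This proves the first bound in (12).

*The width.* Apply Lemma 1 with point masses as end points and elapsed time between $\tau$ and $2\tau$. Let $y=\kappa h(x,t)-\sigma$, with $\sigma$ taken at the start of the first period. For $x\in I_k$ in a block with center $i$, the same decomposition and comparison give

$$\mathbb Ee^{y}\le C\sum_{j\in\mathbb Z}e^{-c(k-j)^2}X_j,\qquad\mathbb Ee^{-y}\le CX_i^{-1}.$$

The second bound in (12) follows from $W^2/\ell\le L^{-1}\int y^2dx$ and $y^2\le e^y+e^{-y}$. ∎

For the flat start, $\Psi\le CN$. Both protocols therefore give $\mathbb EW^2(t)\le C\ell$ for all $t\ge\tau$. When $w$ and $L/w^2$ are large, we can choose $\ell\asymp w^2$, with $D$ dividing $N$, so that this bound is below $w^2$. Equation (10) then yields $J_*\le Cw^{-5}$.

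Protocol F can be tuned to meet the target exactly with one scalar parameter. Declare each period independently, with probability $q\in(0,1]$, to be a *rest*. During a rest $u=0$, and at its end $\sigma$ is reset to $\kappa\ln\int Z\,dx$.

By Section III C at $\beta=0$, the laws $P_t(h,\cdot)$ converge to $\mu$ in total variation, uniformly in $h$. A sufficiently long run of $k$ rests therefore gives the chain of states a $k$-step contraction coefficient of at most $1-q^k/2$. The chain is uniformly ergodic, and its stationary law is continuous in $q$ in total variation.

The control is bounded, so by (K4) the conditional mean of $W^2$ during the next period is a bounded function of the state. Hence the stationary period average $m(q)$ of $\mathbb EW^2$ is continuous, and $m(1)=L/12>w^2$.

By (K4), the conditional mean of $\Psi$ after a rest is at most a constant $C_L$ depending on $L$ and $\ell$. Equation (12) then bounds the stationary mean of $\Psi$ by $2CN+2qC_L$. It follows that $\limsup_{q\to0}m(q)\le C\ell$, which is below $w^2$ for a suitable $\ell\asymp w^2$. Thus $m(q)=w^2$ for some $q$.

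Starting the clock after a delay uniform on $[0,\tau]$ turns the period average into the limit of $\mathbb EW^2(t)$. With Eq. (11), this proves the second half of Theorem 3.

### B. Lower bounds at strong coupling

We treat both descriptions of a control at once. Fix any continuous initial profile, and let the forcing on $[0,\tau]$ have law $Q$. In addition, multiply each path weight by $\exp\int_0^\tau f(\omega_s,s)ds$, where the periodic random function $f$ may depend on the forcing in any way. Put $b_j=\kappa\int_0^\tau\sup_{I_j}|f|\,ds$.

**Proposition 2.** *There is an absolute constant $\delta>0$ such that, for all large $\ell$ and $N$,*

$$\frac{\mathbb E_QW^2(\tau)}\ell+\frac{H(Q|\mathbb P)}N+\frac1N\sum_{j=1}^N\mathbb E_Qb_j\ge\delta. \tag{13}$$

*Proof.* Suppose each term is at most $\delta\le1$. Let $x$ be uniform on the ring, with $x\in I_i$, and let $\bar Q$ and $\bar{\mathbb E}$ include the average over $x$.

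Relative entropy with respect to white noise is superadditive over disjoint regions. Averaged over $x$, the entropy of the forcing within distance $s\ell$ of $x$ is therefore at most $4s\delta$. Let $F_x\ge0$ be functionals and $E_x$ events that depend only on this region. The entropy inequality and Pinsker's inequality give

$$\bar{\mathbb E}\ln(1+F_x)\le4s\delta+\ln\big(1+\sup_x\mathbb E_{\mathbb P}F_x\big),\qquad|\bar Q(E_x)-\bar{\mathbb P}(E_x)|\le\sqrt{2s\delta}. \tag{14}$$

Write $h(x)=h(x,\tau)$, $a=\kappa\bar h(\tau)$ and $y_j=\kappa\ln\int_{I_j}Z(z,0)dz$. By assumption, $\bar{\mathbb E}(\kappa h(x)-a)^2\le\delta$.

*Step 1: few initial cells are high.* Let $R_0=R(0)$ be as in Lemma 1(b). Keeping only the paths from $\nu_i$ to $x$ with deviation below $R_0$ gives

$$(y_i-a)_+\le|\kappa h(x)-a|+\ln\big(1+(G^{<R_0})^{-\kappa}\big)+\sum_{|j-i|\le R_0}b_j.$$

By Eq. (14), $\bar{\mathbb E}(y_i-a)_+\le C$.

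*Step 2: distant paths are negligible.* Define the *range* of a path from $I_j$ to $x$ as the larger of $|j-i|$ and its deviation. Fix a large integer $K$, and let $r$ run through $K,2K,4K,\dots$

Let $S_r$ be the weight of the paths with range in $[r,2r)$, computed without $f$ and with the initial mass of each cell normalized to one. These paths stay within $4r$ cells of $i$. By Lemma 1(a), $\mathbb E_{\mathbb P}S_r^\kappa\le Ce^{-4c_1r^2}$ for some $c_1>0$. Equation (14) with $F_x=e^{4c_1r^2}S_r^\kappa$, and Markov's inequality, give

$$\bar Q\big(S_r^\kappa>e^{-3c_1r^2}\big)\le C/r.$$

By Step 1, $U_r=\sum_{|j-i|\le4r}[(y_j-a)_++b_j]$ has mean at most $Cr$. Hence $\bar Q(U_r>c_1r^2)\le C/r$.

Let $Z_{\rm far}$ be the contribution to $Z(x,\tau)$ from paths of range at least $K$. Outside the events just estimated,

$$Z_{\rm far}^\kappa\le\sum_re^{a+U_r}S_r^\kappa\le e^a\sum_re^{-2c_1r^2}\le e^{a-2}.$$

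Also $Z(x,\tau)^\kappa\ge e^{a-1}$ except with probability $\delta$. Therefore

$$\bar Q\big(Z_{\rm far}>Z(x,\tau)/2\big)\le C/K+\delta, \tag{15}$$

with $C$ independent of $K$.

*Step 3: nearby paths produce roughness.* Let $d=(8K)^{-2}$ and $x'=x-d\ell$. For $R\ge K$, let $\hat Z$ be the contribution, without $f$, of the paths that start in cells $|j-i|\le K$ and have deviation below $R$. At both $x$ and $x'$ these include all paths of range below $K$.

For large $N$, the $\mathbb P$-law of $(\hat Z(x),\hat Z(x'))$ is the same as on the line. Apply Lemma 2 with $2K$ in place of $K$. By Lemma 1(b), for large $R=R(K)$ the restriction on the deviation loses at most half of the weight at $x$, with probability as close to one as we wish. Hence the event

$$\ln\hat Z(x)-\ln\hat Z(x')\ge\sqrt{d\ell}-\ln4$$

has $\mathbb P$-probability at least $1/60$.

Transfer this event to $\bar Q$ by Eq. (14), and apply Eq. (15) at $x$ and at $x'$, which is also uniform. Choose $K$ large, then $R$, and then $\delta$ small. With $\bar Q$-probability at least $1/100$,

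$$\kappa|h(x)-h(x')|+2\sum_{|j-i|\le K+R}b_j\ge\sqrt d-\kappa\ln16\ge\tfrac12\sqrt d,$$

where the last inequality holds for large $\ell$. The left side has mean at most $2\sqrt\delta+C(K+R)\delta$. This is a contradiction for small $\delta$. ∎

Now take any control with $\overline{W^2}\le w^2$, where $w$ and $L/w^2$ are large. Choose $\ell\in[2w^2/\delta,4w^2/\delta]$ with $L/\ell$ an integer. We apply Proposition 2 on $[s,s+\tau]$, conditionally on the past, and average over $s$. The first term of Eq. (13) then contributes at most $\delta/2$.

For an unrestricted control, take $f=0$ and let $Q$ be the law of $\eta+u$. Equation (4) gives $\ell\tau J\ge\delta$, that is,

$$J\ge cw^{-5}.$$

For a control on $2n_c$ Fourier modes, take $Q=\mathbb P$ and $f=u$. Since $\|\partial_xu\|_2\le(2\pi n_c/L)\|u\|_2$,

$$\sum_j\sup_{I_j}u^2\le\int\Big(\frac{u^2}\ell+2|u\,\partial_xu|\Big)dx\le\Big(\frac1\ell+\frac{4\pi n_c}L\Big)\int u^2dx.$$

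By the Cauchy–Schwarz inequality and $\kappa\tau=\ell$, the averaged third term of Eq. (13) is at most $\ell\sqrt{(1+4\pi n_c\ell/L)J}$. It must be at least $\delta/2$, so
$$J\ge \frac{cw^{-4}}{1+n_cw^2/L}.$$
Restoring the units completes the proof of Theorem 3. ∎

### C. Weak coupling and the full scaling law

For $w$ below any fixed constant and $w^2\le cL$, the restart protocol with $\sqrt\epsilon\asymp w^2$ gives $J_*\le Cw^{-6}$ by Eq. (7). It remains to prove the matching lower bound. We use the standard fact that the antisymmetric part of a generator drops out of the $L^2$ Feynman–Kac estimate [22].

Started from $\mu$, the spectral Galerkin approximations of the equation for $\partial_xh$ converge in law to the gradient of the Cole–Hopf solution [23]. Their generator is the sum of an Ornstein–Uhlenbeck part, with rates $\gamma_m=2\pi^2m^2/L^2$, and a non-linear part that is antisymmetric in $L^2(\mu)$.

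Let $V_M\le W^2$ be the contribution of the modes $0<|m|\le M$. Differentiating the squared $L^2(\mu)$ norm shows that the semigroup with potential $\beta V_M$ decays at least as fast as it does without the non-linearity. The latter rate is the ground-state energy of $2M$ harmonic oscillators. The resulting bound on $\mathbb E_\mu e^{-\beta\int_0^tV_M}$ survives the limit. Hence, for $V=W^2$,

$$\Lambda(\beta)\ge\sum_{m=1}^M\Big(\sqrt{\gamma_m^2+2\beta/L}-\gamma_m\Big).$$

Choose $\beta=\frac32L\gamma_M^2$, so that each term is at least $\gamma_M$, and take $M=\lfloor L/(60w^2)\rfloor$. Equation (9) gives

$$\tfrac L2J_*\ge M\gamma_M\big(1-3\pi^2Mw^2/L\big)\ge\tfrac12M\gamma_M.$$

Thus $J_*\ge2\pi^2(M/L)^3\ge cw^{-6}$. Together with Sections IV A and IV B, this shows that $J_*\asymp w^{-6}+w^{-5}$ whenever $w^2\le cL$. Restoring the units proves Theorem 2. ∎

The power bound also shows how little the optimal control disturbs the growth on shorter scales. By Eq. (4) and the argument for Eq. (14), the forcing in a window of size $r\times r^{3/2}$ lies within total variation distance $C(r^{5/2}J)^{1/2}$ of white noise, on average over the position and time of the window. For the optimal control at $w\ge1$, this distance is at most $C(r/w^2)^{5/4}$. In a typical window with $r\ll w^2$, the controlled surface is therefore driven almost exactly as an uncontrolled KPZ surface is.

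## V. Conclusion

We have shown that the saturation width of the one-dimensional KPZ equation can be set exactly, above or below its natural value and at any coupling. The least power needed for strong smoothing crosses over from $W_d^{-6}$ to $|g|W_d^{-5}$ at $|g|W_d\sim1$. The periodic actuators of Refs. [4, 5] also allow exact saturation at strong coupling. With $O(L/W_d^2)$ of them, however, every feedback law exceeds the optimal power by a factor of order at least $|g|W_d$.

Several questions remain. Our constants are not sharp, and the optimal feedback is given through an eigenfunction that we do not know in closed form. Theorem 3 shows that the optimal order of power requires $n_c\gtrsim|g|L/W_d$, but we have not determined how many modes suffice. We have also not derived the transient exponents measured in Ref. [4] for that particular protocol. In $2+1$ dimensions the count of one unit of entropy per cell suggests a power $W_d^{-(2+z)/\alpha}$, with $\alpha$ and $z$ the roughness and dynamic exponents. This is only a conjecture.
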